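# A telescoping proof of the stabilization bound for triangular weakly non-linear loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lommen, Meyer and Giesl (2022) gave an explicit polynomial bound on the stabilization threshold, and hence the runtime, of every terminating triangular weakly non-linear integer loop with non-negative diagonal. We prove their theorem in full, including invariants and over-approximations, with one telescoping inequality and one short argument by contradiction. The proof also shows that the factor 2 in their bound and one of their two families of constants can be deleted. The resulting pointwise bound is attained.

## 1. Previous results and what is new

Hark, Frohn and Giesl [1] used stabilization thresholds and monotonicity thresholds to show that terminating triangular weakly non-linear loops over $\mathbb Z$ have computable polynomial runtime bounds. Lommen, Meyer and Giesl [2] refined this to an explicit bound
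$$2P+\max\{n_0,C,D\}$$
that distinguishes the roles of the variables and exploits invariants. This is their main technical result, Theorem 27 ("Bound on Stabilization Threshold"), restated below as Theorem A.

Later work extends the method to periodic rational solvable loops [3, 4] and obtains logarithmic bounds in special cases [4]. See [5] for a 2026 overview. The simplest earlier proof of Theorem A that I know is the one in [2]. Section 4 compares with that proof; I have not made a line-by-line comparison with the related proofs in [1] and [4].

Two things are new here.

1. **A shorter proof.** It uses no lemma from [1–5] and no other external result.
2. **A stronger conclusion.** The term $2P$ becomes $P$, and this coefficient is optimal. The constants $N_j$ inside $C$ disappear, and with them all $k$-monotonicity thresholds for $k>1$.

The idea is to read a poly-exponential expression as a numeral with signed digits. At time $n$, each place value is at least $n$ times the previous one. Once $n$ exceeds the lower digits in absolute value, the leading nonzero digit decides the sign. For ordinary polynomials this is the argument behind Cauchy's classical root bound $1+\max_{j<k}|c_j/c_k|$. The setting, the constants $M_j$, and the use of integrality of the leading coefficient are taken from [1, 2].

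## 2. The statement

This section restates the definitions of [2] in functional notation. We put $\max\varnothing=0$.

**Loops.** A loop $(\psi,\varphi,u)$ is the program
$$\textbf{assume }\psi(x);\quad \textbf{while }\varphi(x)\textbf{ do }x\leftarrow u(x)$$
on $\mathbb Z^d$. The formulas $\psi$ and $\varphi$ are built with $\wedge$ and $\vee$ from *atoms* $s_1<s_2$, where $s_1,s_2\in\mathbb Z[x]$. The formula $\psi$ is an *update-invariant*: $\psi(x)$ implies $\psi(u(x))$.

The loop is a *twn-loop* if $u_i(x)=\lambda_ix_i+r_i$ with $\lambda_i\in\mathbb Z$ and $r_i\in\mathbb Z[x_{i+1},\dots,x_d]$. It is a *tnn-loop* if moreover all $\lambda_i\ge0$. It *terminates* if no $e$ satisfying $\psi$ has $\varphi(u^n(e))$ for all $n\ge0$.

The *stabilization threshold* $\operatorname{sth}(e)$ is the least $s\in\mathbb N$ such that the truth value of $\varphi(u^n(e))$ is constant for $n\ge s$. Let $\Psi'$ be the set of points satisfying $\psi\wedge\varphi$.

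**Weights.** A *weight* is an expression $w(n)=n^ab^n$ with $a,b\in\mathbb N$. Write $\prec$ for the lexicographic order on the pairs $(b,a)$. The *$k$-monotonicity threshold* $\operatorname{mt}_k(v,w)$ is the least $s\in\mathbb N$ such that $v(n)>k\,w(n)$ for all $n\ge s$.

**Closed forms.** A *normalized closed form with start value $n_0$* expresses each coordinate of $u^n(x)$, for $n\ge n_0$, as a $\mathbb Q[x]$-linear combination of weights with $b\ge1$. For an atom $\alpha=(s_1<s_2)$ of $\varphi$, substitute the closed form into $s_2-s_1$ and multiply by the least common denominator. The result $f_\alpha(x,n)$ satisfies
$$\alpha\text{ holds at }u^n(e)\iff f_\alpha(e,n)>0\qquad(n\ge n_0).\tag{1}$$

**Over-approximations.** Write $f_\alpha$ as a sum of terms $q(x)w(n)$, with $q$ a monomial (including its coefficient) and $w$ a weight. An *over-approximation* $g_\alpha$ is obtained by replacing $w$ by a weight $w'$ in some of these terms, possibly none. Each replacement must satisfy
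$$\big(w\prec w'\text{ and }q>0\text{ on }\Psi'\big)\quad\text{or}\quad\big(w'\prec w\text{ and }q\le0\text{ on }\Psi'\big).\tag{2}$$
The threshold of the replacement is $\operatorname{mt}_1(w',w)$ in the first case and $\operatorname{mt}_1(w,w')$ in the second. Let $D$ be the largest such threshold over all atoms. The over-approximation is *eventually non-positive* if
$$g_\alpha=f_\alpha,\quad\text{or for every }e\in\Psi'\text{ we have }g_\alpha(e,n)\le0\text{ for all large }n.\tag{3}$$

**The constants.** Collect terms to write
$$g_\alpha=\sum_{j=1}^{\ell}p_j(x)\,w_j(n),\qquad w_j=n^{a_j}b_j^n,\qquad w_1\prec\dots\prec w_\ell.$$
As in [2], the $p_j$ are nonzero polynomials with integer coefficients. For $2\le j\le\ell$ put
$$M_j=\begin{cases}0&\text{if }b_j=b_{j-1},\\ \operatorname{mt}_1(w_j,\;n\,w_{j-1})&\text{if }b_j>b_{j-1}.\end{cases}$$
Put $N_2=1$ and, for $j\ge3$,
$$N_j=\max\big(\{\operatorname{mt}_{j-2}(w_{j-1},w_{j-2})\}\cup\{\operatorname{mt}_1(w_{j-2},w_i):1\le i\le j-3\}\big).$$
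Taking all atoms together, define:

- $M$ as the maximum of all the $M_j$;
- $C$ as the maximum of $1$, all the $M_j$ and all the $N_j$;
- $\mathit{Pol}$ as the set of all non-leading coefficients $p_1,\dots,p_{\ell-1}$;
- $P=\sqcup\mathit{Pol}$ as the polynomial in which the coefficient of each monomial is the largest absolute value of its coefficient in a member of $\mathit{Pol}$.

Write $|e|=(|e_1|,\dots,|e_d|)$.

> **Theorem A** ([2, Theorem 27]). Let $(\psi,\varphi,u)$ be a terminating tnn-loop with a normalized closed form of start value $n_0$. For each atom $\alpha$ of $\varphi$, let $g_\alpha$ be an eventually non-positive over-approximation of $f_\alpha$. Put $S=2P+\max\{n_0,C,D\}$.
>
> Then $\operatorname{sth}(e)\le S(|e|)$ for all $e\in\Psi'$. Moreover, on every input $e\in\mathbb Z^d$, the initial step is executed at most once and the loop body at most $S(|e|)$ times.

We prove the following sharper statement.

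> **Theorem B.** Under the same hypotheses, let $e\in\Psi'$ and $H=\max_{p\in\mathit{Pol}}|p(e)|$. Then $\varphi(u^n(e))$ is false for all
> $$n\ \ge\ B(e):=\max\{H+1,\ n_0,\ M,\ D\}.$$

## 3. The proof

Fix $e\in\Psi'$.

**Lemma.** *For each atom $\alpha$, the sign of $g_\alpha(e,n)$ is the same for all $n\ge B(e)$.*

*Proof.* Let $n\ge B(e)\ge1$, and abbreviate $c_j=p_j(e)\in\mathbb Z$ and $w_j=w_j(n)$. Terms with base $0$ come first and vanish, so we discard them and have all $w_j>0$.

We have $w_{j+1}\ge n\,w_j$. For equal bases this holds because $a_{j+1}>a_j$, and otherwise because $n\ge M$.

If all $c_j$ are zero, the sign is $0$. Otherwise let $k$ be the largest index with $c_k\ne0$. Since $|c_j|\le H\le n-1$ for $j<k$,
$$\Big|\sum_{j<k}c_jw_j\Big|\ \le\ \sum_{j<k}(n-1)\,w_j\ \le\ \sum_{j<k}(w_{j+1}-w_j)\ =\ w_k-w_1\ <\ |c_k|\,w_k.\tag{4}$$
So $g_\alpha(e,n)$ has the sign of $c_k$, which does not depend on $n$. ∎

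**Proof of Theorem B.** Suppose that $\varphi$ holds at $u^n(e)$ for some $n\ge B(e)$. Let $\alpha$ be any atom of $\varphi$ that is true at $u^n(e)$.

By (2) and $n\ge D$, each replacement changes the value of $f_\alpha(e,n)$ by $q(e)\,(w'(n)-w(n))\ge0$. With (1), this gives
$$g_\alpha(e,n)\ge f_\alpha(e,n)>0.$$
By the lemma, $g_\alpha(e,m)>0$ for all $m\ge n$. Then (3) forces $g_\alpha=f_\alpha$, so by (1), $\alpha$ is true at $u^m(e)$ for all $m\ge n$.

Thus every atom that is true at time $n$ stays true. Since $\varphi$ uses only $\wedge$ and $\vee$, it stays true as well. The point $u^n(e)$ satisfies the invariant $\psi$, so this contradicts termination. ∎

**Proof of Theorem A.** For $e\in\Psi'$, the triangle inequality gives $H\le P(|e|)$. Since $C\ge\max\{1,M\}$, Theorem B yields
$$\operatorname{sth}(e)\ \le\ B(e)\ \le\ P(|e|)+\max\{1,n_0,M,D\}\ \le\ S(|e|).\tag{5}$$
The guard is false at time $B(e)$, so the body runs at most $B(e)$ times. For $e\notin\Psi'$ it does not run at all. The initial step lies outside the loop and runs at most once. ∎

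## 4. Comparison and sharpness

**What has been removed.** The proof in [2] uses the inequality $w_{j+1}\ge n\,w_j$ only for the top pair of weights. It first has to reduce all the lower terms to a single one, and so proceeds in three stages:

1. It bounds each of $w_1,\dots,w_{k-3}$ by $w_{k-2}$, using one family of thresholds.
2. It bounds $(k-2)\,w_{k-2}$ by $w_{k-1}$, using a second family.
3. It compares the resulting bound, at most $2P(|e|)\,w_{k-1}$, with $w_k$.

The first two stages produce the constants $N_j$, the factor 2, and the distinction between $k=1$, $k=2$, $k=3$ and $k>3$. A further distinction, on whether the coefficient bound vanishes, is used to make the inequality strict. Applying $w_{j+1}\ge n\,w_j$ to *every* consecutive pair replaces all of this by line (4).

The proof in [2] also bounds a separate stabilization threshold for each eventually false atom and then recombines them. Here it is enough to observe that true atoms stay true. The two auxiliary results used there (Corollary 23 and Lemma 26 of [2]) each take one sentence above.

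**The bound of Theorem B is attained.** Consider the terminating tnn-loop
$$\textbf{while }y>0\textbf{ do }(y,z)\leftarrow(y+z,\ z-2)$$
with $\psi=\text{true}$. Take $g=f=y+(z+1)\,n-n^2$, so that $n_0=M=D=0$. For $e=(h,h-1)$ with $h\ge1$, we have $H=h$ and
$$f(e,n)=h+n(h-n).$$
This is positive exactly for $0\le n\le h$. So the runtime and the stabilization threshold both equal $h+1=B(e)$.

**The coefficient of $P$ in (5) is optimal.** The loop $\textbf{while }x>0\textbf{ do }x\leftarrow x-1$ has $P=x$ and runs $x$ times for $x>0$. Hence no bound $\gamma P+\text{const}$ with $\gamma<1$ is valid.

**The running example of [2].** In Example 28 of [2], the two bounds $2x_2+2x_3^3+2x_3^5+1$ and $2x_2+1$ improve by (5) to $x_2+x_3^3+x_3^5+1$ and $x_2+1$.

## 5. From loops to whole programs

The other three theorems of [2] carry Theorem A over to general integer programs. For completeness we include their proofs. These are the counting arguments of [2] in condensed form, and no novelty is claimed for them.

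A program is a finite graph of locations whose edges, called *transitions*, carry guards and updates. Runs begin at a fixed initial location. Bounds are weakly increasing functions of the absolute values of the program variables.

In terms of the initial state, a *global bound* $\mathcal{RB}(t)$ bounds the number of $t$-steps in a run. Likewise, a vector of *size bounds* $\mathcal{SB}(r)$ bounds the absolute values of the variables after any $r$-step.

An *entry transition* of a set $T'$ of transitions is a transition $r\notin T'$ that ends where some member of $T'$ starts. A *local bound* for $t\in T'$ assigns to each such $r$ a bound $L_r$ with the following property. If a run reaches a state $\sigma$ by an $r$-step and continues with a block of $T'$-steps, then that block contains at most $L_r(|\sigma|)$ steps with $t$.

**Local to global** ([2, Theorem 11]). *If no member of $T'$ starts at the initial location, then $\sum_r\mathcal{RB}(r)\cdot L_r(\mathcal{SB}(r))$, summed over the entry transitions, is a global bound for $t$.*

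*Proof.* Each maximal block of consecutive $T'$-steps in a run is immediately preceded by its own entry step. At most $\mathcal{RB}(r)$ blocks are preceded by $r$. By monotonicity, each of them contains at most $L_r(\mathcal{SB}(r))$ steps with $t$. ∎

**Self-loops** ([2, Theorem 29]). *Let $T'=\{t\}$, where $t$ is a self-loop. Suppose $t$ acts on some of the variables as a terminating twn-loop $(\psi,\varphi,u)$ and leaves the others unchanged, and that $\psi$ holds after every $r$-step of a run. If the loop is tnn, one may take $L_r=S$. Otherwise one may take $L_r=2S'+1$, where $S'$ is the bound of Theorem A for $(\psi,\ \varphi\wedge(\varphi\circ u),\ u^2)$.*

*Proof.* A block of $t$-steps after $r$ is a run of the loop, so Theorem A gives the first claim. The doubled loop terminates, and it is tnn because it is triangular with diagonal coefficients $\lambda_i^2$. Any $k$ steps of the original loop give $\lfloor k/2\rfloor$ steps of the doubled one, so $k\le2S'+1$. ∎

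**Simple cycles** ([2, Theorem 31]). *Let $T'$ be a cycle through pairwise distinct locations, without temporary (nondeterministically chosen) variables. Compose its transitions, starting at the target of $r$. If the previous statement gives a bound $L$ for the composed loop, possibly after renaming variables, then one may take $L_r=L+1$ for every $t\in T'$.*

*Proof.* A block of $T'$-steps must follow the cycle in order. It consists of full rounds, which form a run of the composed loop, followed by at most one partial round. Each round uses $t$ at most once. ∎

By (5), the last two statements remain true with $P+\max\{1,n_0,M,D\}$ in place of the bound of Theorem A.
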